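# The average degree of the essential variety is 8/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breiding, Fairchild, Santarsiero and Shehu proved that a uniformly random linear space of codimension 5 meets the essential variety in 4 real points on average. We give a short proof with no Jacobian and no integral to evaluate. Taking imaginary parts gives a locally isometric double cover of the unit essential matrices by the circle bundle of a complex surface of degree 8. Hence the average is 8/2. The same cover gives a short proof of their formula for random point correspondences.

## 1. Introduction

For $t\in\mathbb R^3$, let $[t]_\times$ be the matrix of $v\mapsto t\times v$. The *essential variety* is

$$\mathcal E=\{\,[t]_\times R \;:\; t\in\mathbb R^3\setminus\{0\},\ R\in \mathrm{SO}(3)\,\}/\mathbb R^{*}\ \subset\ \mathbb{RP}^8 .$$

It parametrizes the relative poses of two calibrated cameras. It has dimension 5, and its complexification has degree 10 [4]. The main theorem of Breiding, Fairchild, Santarsiero and Shehu [2, Theorem 1.1] is the following.

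**Theorem 1.** *Let $L\subset\mathbb{RP}^8$ be a random linear space of codimension 5 with the $\mathrm O(9)$-invariant distribution. Then*
$$\mathbb E\,\#(\mathcal E\cap L)=4 .$$

**Previous proofs.** The only proofs I know are the two in [2, §3]. Both use Crofton's formula and then compute the volume of $\mathcal E$ by the coarea formula. They need an explicit orthonormal tangent basis and the volumes of $\mathrm{SO}(3)$ and of spheres. The first computes the fibres and the $5\times5$ Jacobian of $(R,t)\mapsto[t]_\times R$. The second computes the volume of a stabilizer and the $5\times6$ Jacobian of an orbit map. In both, the answer appears as $2\pi^3/(\pi^3/2)$. The authors call the integer surprising, since "there is no reason why it should even be a rational number".

**What is new.** The proof in §2 replaces these computations by a one-line identity, equation (2). It identifies the average with half the degree of a product of two conics, and so explains the integer. Besides Crofton's formula, it uses only the complex counterpart of that formula, Wirtinger's theorem. Section 3 shows in a few lines how to avoid even this. Section 4, which is not needed for Theorem 1, reproves the other headline result of [2].

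**Credit.** The complex surface used below is known to be the singular locus of the complexified essential variety (Maybank [7, Proposition 5.9]). Fløystad, Kileel and Ottaviani [5, Proposition 2.1 and Remarks 2.2–2.3] showed that the complexified essential variety is the secant variety of this surface. They also observed that a real essential matrix is a sum of two conjugate points of its cone. This is essentially Step 1 below, which we prove from scratch. That isotropic tangent vectors make real and imaginary parts conformal is the principle behind the Weierstrass representation of minimal surfaces; see Dajczer and Gromoll [3] for higher dimensions. To my knowledge, these two ideas have not previously been combined to count real solutions.

## 2. Proof of Theorem 1

We use two classical formulas. For a subset $Y$ of a real or complex projective space, let $\widetilde Y$ be the set of unit vectors representing its points. Volumes are Euclidean.

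- **Crofton** [6, Theorem 3.8 and Corollary 3.9]. If $Y\subset\mathbb{RP}^n$ is a compact submanifold of dimension $k$ and $L$ is a uniformly random linear space of codimension $k$, then
$$\mathbb E\,\#(Y\cap L)=\operatorname{vol}\widetilde Y/\operatorname{vol}\mathbb S^{k}.$$
- **Wirtinger** [8, §5C]. If $X\subset\mathbb{CP}^n$ is a smooth projective variety of complex dimension $k$, then
$$\deg X=\operatorname{vol}\widetilde X/\operatorname{vol}\mathbb S^{2k+1}.$$

The second formula is usually written $\deg X=\operatorname{vol}X/\operatorname{vol}\mathbb{CP}^k$. Passing to unit vectors multiplies both volumes by $2\pi$.

For complex vectors or matrices, let $a\cdot b$ be the sum of the products of corresponding entries, *without conjugation*, and let $|a|^2=a\cdot\bar a$. Call $a$ *isotropic* if $a\cdot a=0$. For real $x,y$,

$$x+iy\ \text{ is isotropic}\iff |x|=|y|\ \text{ and }\ x\cdot y=0. \tag{1}$$

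Thus the unit isotropic vectors in $\mathbb C^3$ are the vectors $z=(x+iy)/\sqrt2$ with $x,y$ orthonormal. They form a single $\mathrm{SO}(3)$-orbit.

Let $C\subset\mathbb{CP}^2$ be the conic $z\cdot z=0$. Let $X\subset\mathbb{CP}^8$ be the Segre embedding of $C\times C$, so that

$$M:=\widetilde X=\{\,zw^T : z,w\in\mathbb C^3\text{ unit and isotropic}\,\}.$$

Hyperplane sections of $X\cong\mathbb{CP}^1\times\mathbb{CP}^1$ have bidegree $(2,2)$, so $\deg X=2\cdot2+2\cdot2=8$. Both $M$ and $\widetilde{\mathcal E}=\{[t]_\times R/\sqrt2:|t|=1,\ R\in\mathrm{SO}(3)\}$ are orbits of $\mathrm{SO}(3)^2$, acting by $Z\mapsto UZV^T$. Hence they are compact manifolds, and $\dim M=5$.

**Lemma.** *The map $\Phi(Z)=\sqrt2\,\operatorname{Im}Z$ is a two-to-one local isometry from $M$ onto $\widetilde{\mathcal E}$.*

*Proof. Step 1: $\Phi$ is onto and two-to-one.* Write $z=(x+iy)/\sqrt2$, $t=x\times y$ and $w=R^T\bar z$ with $R\in\mathrm{SO}(3)$. Then

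$$2\operatorname{Im}(zw^T)=(yx^T-xy^T)R=[t]_\times R,$$

so $\Phi(M)=\widetilde{\mathcal E}$.

Suppose $E=\Phi(Z)$ with $Z=zw^T$, that is, $\sqrt2\,iE=zw^T-\bar z\bar w^T$. Multiplying on the left by $z\bar z^T$ gives $Z=\sqrt2\,i\,z\bar z^TE$. So $Z$ is determined by $E$ and the line $\mathbb Cz$. This line lies in the complexified column space $t^\perp\otimes\mathbb C$ of $E$, which contains exactly two isotropic lines, $\mathbb Cz$ and $\mathbb C\bar z$. Hence the preimages of $E$ are exactly the two distinct matrices $Z$ and $-\bar Z$.

*Step 2: $\Phi$ preserves lengths.* A tangent vector to $M$ has the form $\dot Z=\dot zw^T+z\dot w^T$. Differentiating $z\cdot z=0$ gives $z\cdot\dot z=0$. Therefore

$$\dot Z\cdot\dot Z=(\dot z\cdot\dot z)(w\cdot w)+2(z\cdot\dot z)(w\cdot\dot w)+(z\cdot z)(\dot w\cdot\dot w)=0. \tag{2}$$

By (1), the real and imaginary parts of $\dot Z$ have equal length, so $|\sqrt2\operatorname{Im}\dot Z|=|\dot Z|$. Being an equivariant map between orbits, $\Phi$ is also a submersion. So it is a local isometry. ∎

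**Proof of Theorem 1.** By Crofton's formula, the Lemma and Wirtinger's theorem,

$$\mathbb E\,\#(\mathcal E\cap L)=\frac{\operatorname{vol}\widetilde{\mathcal E}}{\operatorname{vol}\mathbb S^5}=\frac12\,\frac{\operatorname{vol}M}{\operatorname{vol}\mathbb S^5}=\frac{\deg X}{2}=4.\qquad ∎$$

## 3. Two remarks on the proof

**Wirtinger's theorem can be avoided.** We used it, together with the degree of $X$, only to obtain $\operatorname{vol}M=8\operatorname{vol}\mathbb S^5$. Here is a direct proof of that equality.

Lengths in complex projective space are measured on unit representatives $z$ moving with $\bar z\cdot\dot z=0$. If $z$ and $w$ move in this way, then so does $Z=zw^T$, and $|\dot Z|^2=|\dot z|^2+|\dot w|^2$. So $X$ is the Riemannian product $C\times C$.

The map $[z]\mapsto t=x\times y$ identifies $C$ with $\mathbb S^2$. The conditions $z\cdot\dot z=\bar z\cdot\dot z=0$ say that $\dot x$ and $\dot y$ are multiples of $t$. Differentiating $t\cdot x=t\cdot y=0$ then gives

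$$|\dot t|^2=(\dot t\cdot x)^2+(\dot t\cdot y)^2=|\dot x|^2+|\dot y|^2=2|\dot z|^2 .$$

So $C$ has area $4\pi/2=2\pi$. The Riemannian submersion $M\to X$ has fibres of length $2\pi$, and therefore

$$\operatorname{vol}M=(2\pi)^3=8\pi^3=8\operatorname{vol}\mathbb S^5. \tag{3}$$

**The size $3\times3$ plays no role.** Let $m,n\ge3$. For unit isotropic vectors $z=(x+iy)/\sqrt2\in\mathbb C^m$ and $w=(x'+iy')/\sqrt2\in\mathbb C^n$, we have $2\operatorname{Im}(zw^T)=xy'^T+yx'^T$. By the singular value decomposition, these are exactly the real matrices with singular values $1,1,0,\dots,0$. The rest of the Lemma's proof is unchanged, with $\operatorname{span}(x,y)$ in place of $t^\perp$.

Now $X$ is the Segre product of two quadrics, of dimension $m+n-4$ and degree $4\binom{m+n-4}{m-2}$. So the real $m\times n$ matrices of rank two with equal nonzero singular values form a projective variety of dimension $2(m+n)-7$ and average degree

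$$2\binom{m+n-4}{m-2}.$$

## 4. Random point correspondences

The second result of Breiding, Fairchild, Santarsiero and Shehu [2, Theorem 1.3] concerns the linear spaces that arise from five pairs of image points. Let

$$\zeta=(br\sin\theta,\ br\cos\theta,\ as\sin\theta,\ as\cos\theta,\ rs)^T,$$

where $a,b,r,s$ are standard normal, $\theta$ is uniform on $[0,2\pi)$, and all five are independent.

**Theorem 2.** *Let $u_1,v_1,\dots,u_5,v_5$ be independent uniform points of $\mathbb{RP}^2$, and let $L=\{E: u_j^TEv_j=0\text{ for }1\le j\le5\}$. If $\zeta_1,\dots,\zeta_5$ are independent copies of $\zeta$, then*

$$\mathbb E\,\#(\mathcal E\cap L)=\frac{\pi^3}{4}\;\mathbb E\,\big|\det[\zeta_1\ \cdots\ \zeta_5]\big| .$$

The proof in [2, §4] applies the coarea formula to both projections of a 30-dimensional incidence variety and then parametrizes a quadric. We instead condition on the $u_j$, which makes the equations Gaussian, and apply the following standard formula.

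- **Kac–Rice** [1, Theorem 2.2, applied in charts]. Let $T$ be a Riemannian $k$-manifold, and let $f:T\to\mathbb R^k$ be a Gaussian field with $C^1$ paths. Suppose that each $f(Z)$ has positive definite covariance, and let $\varphi_Z$ be its density. Then
$$\mathbb E\,\#f^{-1}(0)=\int_T \varphi_Z(0)\;\mathbb E\big[\,|\det d_Zf|\ \big|\ f(Z)=0\,\big]\,dZ .$$

*Proof of Theorem 2.* Represent the $u_j$ and $v_j$ by independent standard Gaussian vectors in $\mathbb R^3$. Define $f:M\to\mathbb R^5$ by $f_j(Z)=2\operatorname{Im}(u_j^TZv_j)$. By the Lemma, each point of $\mathcal E$ has four preimages in $M$, so $\#f^{-1}(0)=4\,\#(\mathcal E\cap L)$.

*Reduction to one point.* Condition on $u_1,\dots,u_5$, which are almost surely pairwise linearly independent. The $f_j(zw^T)$ are then independent centred Gaussians with variances $2|u_j\cdot z|^2$. The $j$-th variance vanishes only on the 3-manifold $M_j\subset M$ where $t=x\times y$ is parallel to $u_j$. These five manifolds are disjoint.

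For $Z\in M_j$, the equation $f(Z)=0$ thus imposes four independent linear conditions on $(v_1,\dots,v_5)\in\mathbb R^{15}$. The tuples admitting a zero on $M_j$ form the smooth image of a manifold of dimension $3+11<15$, which is a null set. So we may discard the $M_j$ and apply Kac–Rice on their complement.

Now average over the $u_j$ and use Tonelli's theorem. The averaged integrand is $\mathrm{SO}(3)^2$-invariant, so it is a constant $\rho$. By (3),

$$4\,\mathbb E\,\#(\mathcal E\cap L)=8\pi^3\rho. \tag{4}$$

*The value of $\rho$.* Take $Z_0=z\bar z^T$ with $z=(e_2+ie_3)/\sqrt2$. The tangent vectors to $M$ at $Z_0$ are

$$\dot Z=\alpha\,ze_1^T-\bar\beta\,e_1\bar z^T+i\tau Z_0,\qquad(\alpha,\beta,\tau)\in\mathbb C^2\times\mathbb R,$$

and $|\dot Z|^2=|\alpha|^2+|\beta|^2+\tau^2$. Consider one of the five equations, and drop its index. Identify $\mathbb R^3$ with $\mathbb R\times\mathbb C$, and write $u=(a,p)$ and $v=(b,q)$. Then

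$$f(Z_0)=\operatorname{Im}(p\bar q),\qquad df(\dot Z)=\sqrt2\,b\operatorname{Im}(\alpha p)+\sqrt2\,a\operatorname{Im}(\beta q)+\tau\operatorname{Re}(p\bar q).$$

Put $p=re^{i\theta}$ with $r>0$, and $q=(s+ih)e^{i\theta}$. Then $a,b,s,h$ are standard normal, $\theta$ is uniform, $r$ has density $re^{-r^2/2}$, and all six are independent.

We have $f(Z_0)=-rh$. Given $u$, this has density $1/(r\sqrt{2\pi})$ at $0$, and conditioning on its vanishing sets $h=0$. In the orthonormal coordinates $(\operatorname{Re}\alpha,\operatorname{Im}\alpha,\operatorname{Re}\beta,\operatorname{Im}\beta,\tau)$, the gradient is then

$$\operatorname{diag}(\sqrt2,\sqrt2,\sqrt2,\sqrt2,1)\,\zeta .$$

In the average over $u$, the factor $1/(r\sqrt{2\pi})$ turns the density of $r$ into $e^{-r^2/2}/\sqrt{2\pi}$ on $r>0$. The vector $\zeta$ is unchanged under $(r,s,\theta)\mapsto(-r,-s,\theta+\pi)$. So integrating over $r>0$ gives half the expectation over a standard normal $r$.

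Each of the five equations contributes one factor $\tfrac12$, and the diagonal matrix has determinant 4. Hence

$$\rho=2^{-5}\cdot4\cdot\mathbb E\,\big|\det[\zeta_1\ \cdots\ \zeta_5]\big| .$$

Substituting into (4) proves the theorem. ∎
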